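# Parameterized Regular Expressions and the Words They Cannot Separate

Claude

*Autonomous unpublished manuscript*

**Abstract**

Finite automata can be exponentially smaller than regular expressions. We show that this gap appears already when the task is to tell two words apart. There are two binary words that an $n$-state DFA separates, but that no regular expression of size $2^{cn}$ separates. The language of this DFA is therefore not a Boolean combination of small expressions, however many are used, and it has no small parameterized expression under either the certainty or the possibility semantics. The proof combines expanders with Babai's theorem on unaffected stabilizers.

We also answer a question of Barceló, Libkin and Reutter: under the certainty semantics, intersection has polynomial cost over two letters and exponential cost over three or more. Finally, removing parameters under the certainty semantics, and complementing under the possibility semantics, each cost three exponentials.

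## 1 Introduction

A parameterized regular expression may contain variables that stand for letters. An example over $\{0,1\}$ is $e=(0|1)^*xx(0|1)^*$. Each valuation of the variables gives an ordinary expression. The union of the resulting languages is the *possibility* language $\mathcal L_\Diamond(e)$, and their intersection is the *certainty* language $\mathcal L_\Box(e)$. In the example, the first consists of the words containing $00$ or $11$, and the second of the words containing both.

Barceló, Libkin and Reutter [2] determined the complexity of the main decision problems for these languages, and the sizes of their NFAs. They left open how large the expressions themselves have to be. Two questions of this kind arise from their work.

**From automata to expressions** A graph database with unknown edge labels is an automaton, and [2] describes its certain paths by turning it into an expression. For ordinary expressions this step is exponential. That was shown by Ehrenfeucht and Zeiger [6] over growing alphabets, and by Gelade and Neven [7] and Gruber and Holzer [10] over fixed ones.

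These results do not settle the parameterized case, because one expression under the certainty semantics denotes an intersection of exponentially many ordinary ones. Classical hard languages become easy when intersections are allowed. For instance, the walks in a graph are described by one small expression for each forbidden pair of consecutive edges.

We need a language that remains hard when an expression only has to classify two words correctly. Our main result provides one:

> There is $c>0$ such that, for all large $n$, some $n$-state DFA accepts a binary word $u$ and rejects a binary word $v$, while every regular expression of size at most $2^{cn}$ matches both words or neither.

This is optimal up to the value of $c$.

**Boolean operations** It is asked in [2] whether the results of Boolean operations have small parameterized expressions, and in particular whether $\mathcal L_\Box(e_1)\cap\mathcal L_\Box(e_2)$ has one of polynomial size. It does over a binary alphabet, and it does not over any larger one. We give bounds for all three operations under both semantics. They determine the number of exponentials in every case but one: for complement under the certainty semantics over two letters, a gap of one exponential remains.

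**Related work** Separating two words by automata was introduced by Goralčík and Koubek [9]; see also [4]. Our lower bounds pass through Eggan's cycle rank [5], whose connection with expression size is due to Gruber and Holzer [10]. Lemma 2 adapts McNaughton's argument for group languages [13]. Those arguments assume that the automaton accepts a prescribed language. The new step is to find a hard graph inside an automaton whose language is almost unconstrained. For it we use a theorem from Babai's graph isomorphism algorithm [1], together with Kassabov's expanders [12].

**Organization** Sections 2 and 3 fix the notation and the problems. Section 4 presents the separation theorem. Section 5 compares the two semantics, and Section 6 treats Boolean operations. Section 7 lists open questions. The body gives the statements and the ideas, and the appendix gives complete proofs.

## 2 Preliminaries

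Fix a finite alphabet $\Sigma\supseteq\{0,1\}$. Hidden constants may depend on $\Sigma$, and logarithms are to base 2.

A *parameterized regular expression* is built from $\emptyset$, $\varepsilon$, letters and variables by union, concatenation and star. It is *plain* if it has no variables. Its size $|e|$ is the number of nodes of its parse tree. A valuation $\nu$ maps variables to letters, and $\nu(e)$ is the resulting plain expression.

**Definition 1** ([2])
$$\mathcal L_\Box(e)=\bigcap_\nu\mathcal L(\nu(e)),\qquad \mathcal L_\Diamond(e)=\bigcup_\nu\mathcal L(\nu(e)).$$

NFAs may have $\varepsilon$-transitions. We use three standard facts.

- **(F1)** Thompson's construction turns a plain expression $r$ into an NFA $\mathcal A_r$ with an entry state and an exit state for each node of the parse tree.
- **(F2)** An NFA with $m$ states has an equivalent plain expression of size $2^{O(m)}$.
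- **(F3)** Both $\mathcal L_\Diamond(e)$ and $\Sigma^*\setminus\mathcal L_\Box(e)$ have NFAs with $2^{O(|e|)}$ states. One takes the union over $\nu$ of the automata $\mathcal A_{\nu(e)}$, or of their complemented subset automata.

The *cycle rank* $\operatorname{cr}(D)$ of a digraph is $0$ if $D$ is acyclic. If $D$ is strongly connected and has an edge, it is $1+\min_p\operatorname{cr}(D-p)$. Otherwise it is the maximum over the strongly connected components. Deleting a vertex lowers it by at most one. The cycle rank of an NFA is that of its transition graph. The following is essentially the star height lemma of [10].

**Lemma 1** *For every plain expression $r$, we have $\operatorname{cr}(\mathcal A_r)\le 3(\log|r|+1)$.*

## 3 Basic Problems

A language *separates* two words if it contains exactly one of them. An automaton or expression separates them if its language does. We ask for the smallest expression $e$ solving each of the following problems, where $*$ is $\Box$ or $\Diamond$.

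- SEPARATION$_*$: Given words $u\ne v$, make $\mathcal L_*(e)$ separate them.
- TRANSLATION$_*$: Given an automaton, or an expression under the other semantics, make $\mathcal L_*(e)$ equal to its language.
- UNION$_*$, INTERSECTION$_*$: Given $e_1,e_2$, make $\mathcal L_*(e)$ the union, or the intersection, of $\mathcal L_*(e_1)$ and $\mathcal L_*(e_2)$.
- COMPLEMENT$_*$: Given $e_1$, make $\mathcal L_*(e)=\Sigma^*\setminus\mathcal L_*(e_1)$.

The *cost* of a translation or operation is the largest size needed over all inputs of size at most $n$. Automata are measured by their number of states.

## 4 Separating two words

Any two distinct words are separated by a large acyclic NFA. Our main theorem gives two words for which every separating NFA is either very large or has large cycle rank.

**Theorem 1** *There are constants $C,\delta>0$ with the following property. For every $N\ge 9$ there are words $u,v\in\{0,1\}^*$ such that*

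- *some DFA with at most $CN$ states separates $u$ and $v$;*
- *every NFA that separates $u$ and $v$ has at least $2^{N-2}$ states or cycle rank at least $\lfloor\delta N\rfloor$.*

If a Boolean combination of languages separates two words, then one of the languages does. This applies in particular to the union and the intersection in Definition 1. Lemma 1 and (F1) therefore give the following, with the upper bound supplied by (F2).

**Corollary 1** *There is $c>0$ such that, for all large $n$, some DFA with $n$ states separates two binary words that no parameterized expression of size at most $2^{cn}$ separates, under either semantics.*

*The language of this DFA is not a Boolean combination of languages of such expressions. In particular, translating DFAs or NFAs into parameterized expressions costs $2^{\Theta(n)}$ under both semantics.*

### 4.1 Lifting walks

A digraph $\mathcal G$ with $m\ge2$ vertices is *$t$-robust* if, after any set of at most $t$ vertices is deleted, some strongly connected component has more than $m/2$ vertices. Walks and paths may repeat vertices.

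**Definition 2** *A* lifting of width $d$ *of $\mathcal G$ to an NFA $\mathcal A$ assigns to each nonempty walk of $\mathcal G$ a set of nonempty paths of $\mathcal A$, its* lifts, *so that:*

- **(L1)** *every nonempty walk has a lift;*
- **(L2)** *every lift of a concatenation $\pi_1\cdots\pi_k$ of nonempty walks is a concatenation of lifts of $\pi_1,\dots,\pi_k$;*
- **(L3)** *for each state $p$ there is a set $Z(p)$ of at most $d$ vertices such that every walk with a lift through $p$ visits $Z(p)$.*

**Lemma 2** *If a $t$-robust digraph has a lifting of width $d$ to $\mathcal A$, then $\operatorname{cr}(\mathcal A)\ge\lfloor t/d\rfloor$.*

### 4.2 Alternating groups

We use two published theorems about the alternating group $\mathrm{Alt}(N)$.

**Fact 1** (Kassabov [12]) *There are constants $k$ and $0<\gamma\le1$, and generating sets $S_N$ of $\mathrm{Alt}(N)$ with $|S_N|\le k$, such that in the undirected Cayley graph every nonempty set $U$ of at most half the vertices has more than $\gamma|U|$ neighbors outside $U$.*

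**Fact 2** (Babai [1], Unaffected Stabilizer Theorem) *Let $H$ be a permutation group on $m$ points, and let $\psi:H\to\mathrm{Alt}(N)$ be a surjective homomorphism, where $N>\max\{8,\,2+\log m\}$. Then $\psi$ maps the stabilizer of some point to a proper subgroup of $\mathrm{Alt}(N)$.*

Babai's proof of Fact 2 uses the classification of finite simple groups. To apply the fact to nondeterministic automata, we need to view a group of relations as a permutation group. This goes back to Montague and Plemmons [14].

**Lemma 3** *Let $H$ be a group, under composition, of binary relations on a finite set $Q$, and let $E$ be its identity. Then $H$ acts faithfully on the classes of an equivalence relation on $Q_0=\{q\mid(q,q)\in E\}$. Moreover, if $q\in Q_0$, $h\in H$ and $(q,q)\in h$, then $h$ fixes the class of $q$.*

*Proof sketch for Theorem 1:* Encode the generators $S_N$ by blocks of bits. A DFA with $O(N)$ states can follow one point under the product of the generators it reads. We surround all inputs by a long word $z$, chosen so that the words $zwz$ induce a group of relations in every NFA under consideration.

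As $\mathrm{Alt}(N)$ is simple, such a relation either determines the product of the generators or puts no restriction on it. In the first case, if the NFA has fewer than $2^{N-2}$ states, Fact 2 gives a state whose loops all have products in one proper subgroup. The coset graph of that subgroup is an expander and lifts to the NFA, so the cycle rank is large.

Thus all small NFAs of small cycle rank fall under the second case. Commutators then give one pair of words that none of them separates. □

## 5 Changing the semantics

Corollary 1 shows that parameters do not shorten the translation from automata. For other languages they save a great deal.

**Theorem 2**

- *Translating from the certainty semantics, either to the possibility semantics or to plain expressions, costs $2^{2^{2^{\Theta(n)}}}$.*
- *Translating from the possibility semantics, either to the certainty semantics or to plain expressions, costs $2^{\Theta(n)}$.*

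The hard languages have a common form. Let $\mathcal S$ be a prefix code, whose words we call *segments*. For $R\subseteq\mathcal S\times\mathcal S$, put
$$\operatorname{Chain}(R)=\{S_1\cdots S_{2k}\mid k\ge0,\ S_j\in\mathcal S,\ (S_i,S_{i+3})\in R\text{ for all odd }i\le 2k-3\}.$$
Consecutive constraints overlap, so an automaton always has something to remember. Gelade and Neven use the same idea to encode walks in [7].

A list of words of equal length is *closed under splicing* if the first $j$ letters of any one of them, followed by all but the first $j$ letters of any other, always form a segment.

**Lemma 4** *Let $f_1,\dots,f_m$ and $g_1,\dots,g_m$ be two lists of segments, each closed under splicing, where $m\ge2$. Suppose that $(f_i,g_j)\in R$ if and only if $i=j$. Put $\lambda=|f_1g_1|$. If $\mathcal L_\Diamond(e)=\operatorname{Chain}(R)$, then*
$$3(\log|e|+1)\ \ge\ \left\lfloor\frac{m-1}{2(\lambda+1)}\right\rfloor .$$

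For Theorem 2 a segment lists a subset of $\Sigma^n$. Then $m$ is doubly exponential in $n$, while $n$ variables suffice to name an element of a list.

## 6 Boolean operations

Union has linear cost under both semantics: rename the variables apart and take $e_1|e_2$. For the certainty semantics this works because valuations that exclude a word from each side can be combined.

**Theorem 3**

- INTERSECTION$_\Box$ *costs $O(n^2)$ if $|\Sigma|=2$, and $2^{\Theta(n)}$ if $|\Sigma|\ge3$.*
- INTERSECTION$_\Diamond$ *costs $2^{\Theta(n)}$.*

*Proof sketch:* On words that contain every letter, one extra variable can select which input expression has to match. On other words, variables are useless under the certainty semantics, since all of them can be sent to a missing letter. Over two letters these remaining words are unary, and are easy to handle. Over three letters they include all binary words, and the exponential bound for plain expressions [7, 10] reappears. □

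**Theorem 4**

- COMPLEMENT$_\Diamond$ *costs $2^{2^{2^{\Theta(n)}}}$.*
- COMPLEMENT$_\Box$ *costs $2^{2^{\Theta(n)}}$ if $|\Sigma|\ge3$. If $|\Sigma|=2$, its cost lies between $2^{\Omega(n)}$ and $2^{2^{O(n)}}$.*

Figure 1 collects the bounds.

| Problem \ Output | $\Box$, two letters | $\Box$, three or more letters | $\Diamond$ |
|---|---|---|---|
| TRANSLATION from automata | exponential | exponential | exponential |
| TRANSLATION from the other semantics | exponential | exponential | triple-exponential |
| UNION | linear | linear | linear |
| INTERSECTION | at most quadratic | exponential | exponential |
| COMPLEMENT | between single- and double-exponential | double-exponential | triple-exponential |

Figure 1: Worst-case sizes of parameterized expressions

## 7 Future work

The open entry of Figure 1 needs a different method. The syntactic groups of $\mathcal L_\Box(e)$, and hence of its complement, divide products of permutation groups on $2|e|$ points. They cannot have the exponentially large alternating quotients that our argument would need.

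The words in Theorem 1 are very long. They must have exponential length, since a word is itself a separating expression. We do not know whether single-exponential length suffices.

## 8 APPENDIX: COMPLETE PROOFS

### Proof of Lemma 1

Every transition of $\mathcal A_r$ joins two states of one node, joins states of a parent and a child, or leads from the exit of a left child to the entry of its sibling.

Let $T$ be a set of fewer than $2^j$ nodes, where $j\ge1$. Choose a node $x$ of the parse tree such that every component of the tree minus $x$ contains at most half of $T$. There are at most three components. Delete the two states of $x$, and the exit state of its left child if there is one. No remaining transition joins different components.

So deleting three states splits the states of $T$ into at most three parts, with no transitions between parts, each coming from fewer than $2^{j-1}$ nodes. By induction, the states of $T$ induce a graph of cycle rank at most $3j$. Take $j=\lfloor\log|r|\rfloor+1$. □

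### Proof of Lemma 2

For a set $X$ of at most $t$ vertices, let $C(X)$ be the strongly connected component of $\mathcal G-X$ with more than half the vertices of $\mathcal G$. It is unique and has at least two vertices. If $X\subseteq X'$ and $|X'|\le t$, then $C(X')\subseteq C(X)$.

Call a set $D$ of states *$X$-rich* if every nonempty walk in $C(X)$ has a lift inside $D$. We prove by induction on $j$:

> If $|X|\le t-jd$ and $D$ is $X$-rich, then $\operatorname{cr}(D)\ge j$.

The lemma follows with $X=\emptyset$, by (L1). The case $j=0$ is trivial, so let $j\ge1$.

First, some strongly connected component of $D$ is $X$-rich. Otherwise, choose for each component a walk in $C(X)$ with no lift inside that component. Join these walks into one closed walk $\pi$ in $C(X)$. The walk $\pi^{|D|}$ has a lift inside $D$, which splits into $|D|$ lifts of $\pi$ by (L2). A path in $D$ changes component at most $|D|-1$ times, so one of these lifts stays in one component. By (L2) it contains a lift of the walk chosen for that component, a contradiction.

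Let $D'$ be an $X$-rich component. It contains a lift, and hence an edge. Take any $p\in D'$ and put $X'=X\cup Z(p)$, so that $|X'|\le t-(j-1)d$. Every nonempty walk in $C(X')$ has a lift inside $D'$, and this lift avoids $p$ by (L3). Thus $D'-p$ is $X'$-rich, and $\operatorname{cr}(D'-p)\ge j-1$. Since $p$ was arbitrary, $\operatorname{cr}(D)\ge\operatorname{cr}(D')\ge j$. □

### Proof of Lemma 3

Relations are composed from left to right, and $h^{-1}$ denotes the inverse in $H$. Write $q\to_h q'$ if $(q,q')\in h$ and $(q',q)\in h^{-1}$. In that case $q,q'\in Q_0$. Directly from the definition:

- every $q\in Q_0$ has some $q'$ with $q\to_h q'$, since $E=hh^{-1}$;
- $q\to_h q'$ implies $q'\to_{h^{-1}}q$;
- $q\to_h q'$ and $q'\to_g q''$ imply $q\to_{hg}q''$.

Hence $\to_E$ is an equivalence relation on $Q_0$, and the relations $\to_h$ define an action of $H$ on its classes.

Let $q\in Q_0$ and $(q,q)\in h$. Since $h^{-1}$ is a positive power of $h$, we have $q\to_h q$. So $h$ fixes the class of $q$.

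For faithfulness, suppose $h$ fixes every class. Then $q\to_h q$ for all $q\in Q_0$. Let $(p,p')\in E$. Since $E=E^{|Q|+2}$, there is an $E$-path from $p$ to $p'$ that repeats an intermediate element $q$. By transitivity, $q\in Q_0$ and $(p,q),(q,p')\in E$. Thus $(p,p')\in EhE=h$.

This shows $E\subseteq h$, and likewise $E\subseteq h^{-1}$. Then $h=hE\subseteq hh^{-1}=E$, so $h=E$. □

### Proof of Theorem 1

Let $G=\mathrm{Alt}(N)$, acting on the right on $\{1,\dots,N\}$, and take $k,\gamma,S_N$ from Fact 1. Fix $\ell$ with $2^\ell\ge2k$, and put
$$\Gamma=\{0,1\}^\ell,\qquad \delta=\gamma/2^{\ell+3}.$$
Choose a surjection $\varphi:\Gamma\to S_N\cup S_N^{-1}$ and extend it to a morphism $\varphi:\Gamma^*\to G$. We regard $\Gamma^*$ as a subset of $\{0,1\}^*$.

For a subgroup $B$ of $G$, let $\mathcal G_B$ be the digraph on the cosets $Bg$ that has an edge labeled $a$ from $Bg$ to $Bg\varphi(a)$, for each $a\in\Gamma$.

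**Claim 1** *If $B\ne G$, then $\mathcal G_B$ is $(\gamma N/8)$-robust.*

*Proof:* Let $m$ be the number of cosets. The simple group $G$ acts faithfully on them, so $m!\ge N!/2$ and $m\ge N$. In the Cayley graph with edges $g\to gs$, the neighborhood of a union of cosets $Bg$ is again such a union. So $\mathcal G_B$ inherits the expansion in Fact 1. Every edge has a reverse edge, so components of induced subgraphs are strongly connected.

Delete a set $X$ of at most $\gamma m/8$ vertices, and suppose that all remaining components have at most $m/2$ vertices. Then some union $U$ of components has between $m/4$ and $m/2$ vertices. It has more than $\gamma m/4$ neighbors outside $U$, and all of them lie in $X$. This is a contradiction. □

Let $\mathcal F$ be the set of all NFAs over $\Sigma$ with fewer than $2^{N-2}$ states and cycle rank less than $\lfloor\delta N\rfloor$. Up to renaming of states, $\mathcal F$ is finite. For $\mathcal A\in\mathcal F$, let $\mu_{\mathcal A}(w)$ be the set of pairs of states joined by a path labeled $w$. Then $\mu_{\mathcal A}(ww')=\mu_{\mathcal A}(w)\mu_{\mathcal A}(w')$. The map
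$$\eta(w)=\bigl(\varphi(w),\ (\mu_{\mathcal A}(w))_{\mathcal A\in\mathcal F}\bigr)$$
sends $\Gamma^*$ onto a finite monoid $M$.

The minimal ideal of a finite monoid $M$ contains an idempotent $i$, and $iMi$ is a group with identity $i$. Choose $z\in\Gamma^*$ with $\eta(z)=i$. Then
$$H=\{\eta(zwz)\mid w\in\Gamma^*\}$$
is a group. Since $\varphi(z)$ is idempotent, $\varphi(z)=1$. So the first projection $\theta:H\to G$ is surjective.

For $\mathcal A\in\mathcal F$, the projection of $H$ to coordinate $\mathcal A$ is a group $H_{\mathcal A}$ of relations, with identity $\mu_{\mathcal A}(z)$. Let $K_{\mathcal A}$ be the kernel of $H\to H_{\mathcal A}$.

**Claim 2** *For every $\mathcal A\in\mathcal F$, we have $\theta(K_{\mathcal A})=G$.*

*Proof:* The subgroup $\theta(K_{\mathcal A})$ is normal in the simple group $G$. Suppose it is trivial. Then $\theta$ factors through a surjective homomorphism $\psi:H_{\mathcal A}\to G$ with
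$$\psi(\mu_{\mathcal A}(zwz))=\varphi(w).$$
By Lemma 3, $H_{\mathcal A}$ acts faithfully on fewer than $2^{N-2}$ classes of states. By Fact 2, there is a state $q$ with $(q,q)\in\mu_{\mathcal A}(z)$ such that $\psi$ maps the stabilizer of its class to a proper subgroup $B$ of $G$.

Call $w\in\Gamma^*$ a *loop word* if $(q,q)\in\mu_{\mathcal A}(w)$. We need two properties.

(a) *Every loop word $w$ satisfies $\varphi(w)\in B$.* Indeed, $(q,q)\in\mu_{\mathcal A}(zwz)$, so this relation fixes the class of $q$ by Lemma 3.

(b) *For every $w\in\Gamma^*$, the word $zw$ is a prefix of a loop word.* Indeed, a positive power of $\mu_{\mathcal A}(zwz)$ equals $\mu_{\mathcal A}(z)$, so the same power of $zwz$ is a loop word.

We now lift $\mathcal G_B$ to $\mathcal A$. Consider a walk that starts at $Bg$ and has label $w\in\Gamma^+$. A path $\rho$ labeled $w$ is a lift if there is a path $\rho_0\rho\rho_1$ from $q$ to $q$ in which $\rho_0,\rho_1$ have labels $w_0,w_1\in\Gamma^*$ and $B\varphi(w_0)=Bg$.

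For (L1), choose $w'$ with $\varphi(w')=g$ and apply (b) to $w'w$. Property (L2) is immediate.

For (L3), let $p$ be a state and let $\alpha$ be a binary word of length less than $\ell$. Define $Z_\alpha(p)$ as the set of cosets $B\varphi(x)$, with $x\in\Gamma^*$, such that

- some path from $q$ to $p$ has label $x\alpha$, and
- some path from $p$ to $q$ has a label $y$ with $\alpha y\in\Gamma^*$.

Suppose $x$ and $x'$ both satisfy these conditions, and fix one such $y$. Then $x\alpha y$ and $x'\alpha y$ are loop words. By (a), both $\varphi(x)\varphi(\alpha y)$ and $\varphi(x')\varphi(\alpha y)$ lie in $B$, so $B\varphi(x)=B\varphi(x')$. Thus $|Z_\alpha(p)|\le1$, and $Z(p)=\bigcup_\alpha Z_\alpha(p)$ has fewer than $2^\ell$ elements.

Now let a lift $\rho$ as above pass through $p$. The label of $\rho_0\rho$ up to that point is $w_0w'\alpha$, where $w'\in\Gamma^*$ is a prefix of $w$ and $|\alpha|<\ell$. The walk visits $B\varphi(w_0w')$, which lies in $Z(p)$. This proves (L3) with width $2^\ell$.

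By Claim 1 and Lemma 2, $\operatorname{cr}(\mathcal A)\ge\lfloor\delta N\rfloor$. This contradicts $\mathcal A\in\mathcal F$. □

If $K$ and $K'$ are normal subgroups of $H$ with $\theta(K)=\theta(K')=G$, then
$$\theta(K\cap K')\supseteq\theta([K,K'])=[G,G]=G.$$
By Claim 2 and induction, $\theta$ maps $\bigcap_{\mathcal A\in\mathcal F}K_{\mathcal A}$ onto $G$. Choose an element $\eta(zwz)$ of this intersection such that $\varphi(w)$ moves the point $1$, and put
$$u=z,\qquad v=zwz.$$
Then $\mu_{\mathcal A}(u)=\mu_{\mathcal A}(v)$ for every $\mathcal A\in\mathcal F$, so no member of $\mathcal F$ separates $u$ and $v$.

Finally, consider the DFA that stores a point of $\{1,\dots,N\}$ and the current incomplete block, and applies $\varphi(a)$ to the point whenever a block $a$ is completed. It starts and accepts at the point $1$ with an empty block. Including a sink for other letters, it has at most $2^\ell N$ states. It accepts $u$ and rejects $v$. □

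### Proof of Lemma 4

We begin with a construction that is also used for Theorem 3. Let $\mathcal G$ be a strongly connected digraph with a base vertex, whose edges are labeled by nonempty words. Suppose that $\mathcal L_\Diamond(e)$ contains the label of every closed walk at the base vertex.

Define lifts in $\mathcal A_{\nu(e)}$ as follows. Take a closed walk $\pi_0\pi\pi_1$ at the base vertex, with all three parts nonempty. In an accepting run on its label, a subpath that reads exactly the middle part is a lift of $\pi$. Property (L2) is immediate.

**Claim 3** *Property (L1) holds for some valuation $\nu$.*

*Proof:* Otherwise, choose for each of the finitely many valuations a walk $\pi_\nu$ with no lift in $\mathcal A_{\nu(e)}$. Some closed walk at the base vertex contains all these walks away from its first and last edges. Its label is accepted by some $\mathcal A_{\nu(e)}$, and the run contains a lift of $\pi_\nu$. □

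Now let $\mathcal G$ be the complete digraph on $\{1,\dots,m\}$, with label $f_jg_i$ on the edge from $i$ to $j$. It is $\frac{m-1}{2}$-robust. A walk $i_0,i_1,\dots,i_k$ has label
$$f_{i_1}g_{i_0}\ f_{i_2}g_{i_1}\ \cdots\ f_{i_k}g_{i_{k-1}}\ \in\ \operatorname{Chain}(R).$$
Fix $\nu$ as in Claim 3. It remains to check (L3) with width $\lambda+1$.

Suppose a lift visits a state $p$ after reading $o$ letters of the label of an edge from $i$ to $j$, where $0\le o\le\lambda$. Call $o$ the *offset* of the visit. Its *owner* is $i$ if $o\le|f_1|$, and $j$ otherwise.

The edge is neither first nor last in the surrounding closed walk. So a visit with owner $a$ comes after a complete segment $f_a$ in an odd position, and before a complete segment $g_a$ three positions later.

Take two visits to $p$ with the same offset and with owners $a$ and $b$. Follow the first accepting run up to its visit, and the second one from its visit onwards. This is an accepting run, so its label lies in $\operatorname{Chain}(R)$. By closure under splicing, the label is a sequence of segments with $f_a$ in an odd position and $g_b$ three positions later. Factorization into segments is unique, so $(f_a,g_b)\in R$ and $a=b$.

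Hence the set $Z(p)$ of owners of visits to $p$ has at most $\lambda+1$ elements. Each owner lies on the walk being lifted, so (L3) holds. Lemmas 1 and 2 give the bound. □

### Proof of Theorem 2

For the upper bounds, (F3) gives a DFA for $\mathcal L_\Box(e)$ with $2^{2^{O(n)}}$ states, and we apply (F2). For $\mathcal L_\Diamond(e)$ we take the union of all $\nu(e)$. A plain expression has the same language under both semantics.

For the lower bounds, put
$$Y=(0\Sigma^n)^*1,\qquad X=(0\Sigma^n)^*\,0x_1\cdots x_n\,Y,$$
where $\Sigma$ abbreviates the union of all letters and powers are written out. Both expressions have size $O(n)$.

The language $\mathcal S=\mathcal L(Y)$ is a prefix code. A segment $0w_1\cdots0w_j1$ *lists* the set $\{w_1,\dots,w_j\}\subseteq\Sigma^n$. Let $R_\cup$ relate two segments if their sets have union $\Sigma^n$. Let $R_\cap$ relate them if their sets are disjoint.

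Put $K=|\Sigma|^n$. For each $V\subseteq\Sigma^n$ of size $\lfloor K/2\rfloor$, let $f_V$ list $V$ and let $g_V$ list $\Sigma^n\setminus V$, without repetitions. These segments satisfy the hypotheses of Lemma 4 for both relations, with
$$m=\binom{K}{\lfloor K/2\rfloor}\ge\frac{2^K}{K+1},\qquad\lambda=(n+1)K+2.$$
So, for $R\in\{R_\cup,R_\cap\}$:

1. Every expression for $\operatorname{Chain}(R)$ under the possibility semantics has size $2^{2^{2^{\Omega(n)}}}$.
2. Every NFA for $\operatorname{Chain}(R)$ has at least $m$ states.

Statement 2 is the fooling set argument [8]. The word $f_V\,1\,1\,g_W$ consists of four segments, and it is in the language exactly when $V=W$. So accepting runs for different sets $V=W$ are in different states after $f_V$.

Next, we have
$$\operatorname{Chain}(R_\cup)=\mathcal L_\Box\Bigl(\bigl(XY\mid YY(YX)^*XX\bigr)^*\,\bigl(\varepsilon\mid YY(YX)^*\bigr)\Bigr).\tag{A}$$
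Indeed, fix a value $w\in\Sigma^n$ of $x_1\cdots x_n$. The expression reads the segments in pairs. Whenever it does not check that the first segment of a pair lists $w$, it checks that the second segment of the next pair does, if there is a next pair. Requiring this for all $w$ gives (A). Together with statement 1, this proves the first item of the theorem.

Every word is uniquely a sequence of segments followed by a remainder with no prefix in $\mathcal S$. The nonempty remainders are described by
$$O=(0\Sigma^n)^*\bigl(0(\Sigma|\varepsilon)^n\mid(\Sigma\setminus\{0,1\})\Sigma^*\bigr).$$
Therefore
$$\Sigma^*\setminus\operatorname{Chain}(R_\cap)=\mathcal L_\Diamond\bigl(Y^*O\ \mid\ (YY)^*Y\ \mid\ (YY)^*XYYX(YY)^*\bigr).\tag{B}$$
If this language equals $\mathcal L_\Box(e')$, then (F3) and statement 2 give $2^{O(|e'|)}\ge m$. Hence $|e'|=2^{\Omega(n)}$, which proves the second item. □

### Proof of Theorem 3

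Call a word *full* if it contains every letter of $\Sigma$. Let $e^\circ$ be obtained from $e$ by replacing each variable by $\emptyset$.

**Claim 4** *We have $\mathcal L(e^\circ)\subseteq\mathcal L_\Box(e)$, and the two languages agree on words that are not full. In particular, if $|\Sigma|\ge3$, then $\mathcal L_\Box(e)\cap\{0,1\}^*$ has a plain expression of size at most $|e|$.*

*Proof:* The inclusion is clear. If $w\in\mathcal L_\Box(e)$ misses the letter $a$, consider the valuation that sends every variable to $a$. A match of $w$ under it uses no variable, so $w\in\mathcal L(e^\circ)$. For the last statement, also replace the letters outside $\{0,1\}$ by $\emptyset$. □

**Claim 5** *For $e_1,e_2$ of size at most $n$, there is an expression $f'$ of size $O(n^2)$ such that $\mathcal L_\Box(f')$ is the set of full words in $\mathcal L_\Box(e_1)\cap\mathcal L_\Box(e_2)$.*

*Proof:* Let $f_0$ be a copy of $e_1$, and for each other letter $a$ let $f_a$ be a copy of $e_2$. Give the copies disjoint sets of variables. In each $f_a$, replace every occurrence of the letter $a$ by one new variable $x$, shared by all copies. Let $f$ be the union of the $f_a$.

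View $\mathcal L(f)$ as a language over letters and variables. We take $f'$ to describe those words of $\mathcal L(f)$ that contain a variable. It is built by the rules
$$(g|h)'=g'|h',\qquad(gh)'=g'h\mid gh',\qquad(g^*)'=g^*g'g^*,$$
where $y'=y$ for a variable $y$ and every other leaf becomes $\emptyset$. Each node contributes $O(n)$ to the size, so $|f'|=O(n^2)$. There are three cases for a word $w$.

- If $w$ is not full, the valuation that sends all variables to a missing letter excludes it.
- Suppose $w$ is full and lies in both certainty languages. Take any $\nu$, and let $a=\nu(x)$. Then $\nu(f_a)$ is an instance of $e_1$ or $e_2$, so $w=\nu(s)$ for some $s\in\mathcal L(f_a)$. The letter $a$ occurs in $w$ but not in $s$. So $s$ contains a variable, and $w\in\mathcal L(\nu(f'))$.
- Suppose $w$ is full and $w\notin\mathcal L(\nu_0(e_i))$. Choose $a$ so that $f_a$ came from $e_i$. Let $\nu$ copy $\nu_0$ on the private variables of $f_a$, and send every other variable, including $x$, to $a$. Then $\nu(f_a)=\nu_0(e_i)$ does not match $w$. For $b\ne a$, the expression $\nu(f_b)$ does not contain $b$, so it matches no full word. Thus $w\notin\mathcal L(\nu(f'))$. □

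The next bound is due to Gruber and Holzer [11].

**Claim 6** *The intersection of two plain expressions of size at most $n$ has a plain expression of size $2^{O(n)}$.*

*Proof:* Consider the product of the two Thompson automata. Let $s_j$ bound the size needed to describe the paths between two given states whose interior states lie in a set $D$, where each coordinate of $D$ comes from fewer than $2^j$ nodes. We may take $s_0=O(1)$.

Apply the splitting in the proof of Lemma 1 to both coordinates. It removes at most $12\cdot2^j$ states from $D$, and leaves at most nine parts with no transitions between them. Paths with interior in these parts are described by a union of at most nine expressions. Allowing one more interior state multiplies the size bound by at most 8, by the usual formula $r_1\mid r_2r_3^*r_4$. Hence $s_j\le8^{12\cdot2^j}(9s_{j-1}+8)$, and $s_j=2^{O(2^j)}$. □

*Upper bounds.* For the possibility semantics, apply Claim 6 to each pair of valuations and take the union.

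For the certainty semantics, use $f'\mid r$. Here $r$ is a plain expression whose language is contained in $\mathcal L(e_1^\circ)\cap\mathcal L(e_2^\circ)$ and includes all words of this intersection that are not full. Claims 4 and 5 show that this is correct. Claim 6 provides such an $r$ of size $2^{O(n)}$.

If $|\Sigma|=2$, then $r$ only has to cover words in $0^*\cup1^*$. A unary NFA with $O(n)$ states has an equivalent in Chrobak normal form [3, 15]. This is a path of length $O(n^2)$, followed by a choice among disjoint cycles of total length $O(n)$.

The intersection of two such automata is accepted by one of the same shape with $O(n^2)$ states, since cycles of lengths $p$ and $q$ give a cycle of length at most $pq$. A subset of $\{\varepsilon,a,\dots,a^j\}$ has an expression of size $O(j+1)$ by Horner's rule. So an automaton of this shape has an expression of linear size, and $|r|=O(n^2)$.

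*Lower bounds.* We use the languages of [10]. For $n\ge2$, the expressions $1^*((01^*)^n)^*$ and $0^*((10^*)^n)^*$ have size $O(n)$. Their intersection $T_n$ consists of the binary words in which both letter counts are divisible by $n$.

Suppose $\mathcal L_\Diamond(e)=T_n$. Let $\mathcal G$ be the directed torus $(\mathbb Z/n\mathbb Z)^2$ that records the two counts, with base vertex $(0,0)$. After at most $n/2$ vertices are deleted, the intact rows and columns form a strongly connected set of at least $3n^2/4$ vertices. So $\mathcal G$ is $(n/2)$-robust.

Take $\nu$ from Claim 3. If two accepting runs of $\mathcal A_{\nu(e)}$ pass through the same state, their prefixes up to that state can be exchanged. These prefixes thus have the same counts modulo $n$, and the lifting has width 1. Lemmas 1 and 2 give $|e|=2^{\Omega(n)}$.

This covers plain expressions too. By Claim 4, it also covers the certainty semantics when $|\Sigma|\ge3$. □

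### Proof of Theorem 4

By (F3), the complement of $\mathcal L_\Diamond(e)$ has a DFA with $2^{2^{O(n)}}$ states, and the complement of $\mathcal L_\Box(e)$ has an NFA with $2^{O(n)}$ states. Both upper bounds follow from (F2).

For the possibility semantics, the expression in (B) has size $O(n)$, and the complement of its language is $\operatorname{Chain}(R_\cap)$. Statement 1 in the proof of Theorem 2 gives the triple-exponential lower bound.

For the certainty semantics, suppose $\mathcal L_\Box(e')$ is the complement of the language in (A). By (F3), $\operatorname{Chain}(R_\cup)$ has an NFA with $2^{O(|e'|)}$ states. Statement 2 then gives $|e'|=2^{\Omega(n)}$, over every alphabet.

Finally, let $|\Sigma|\ge3$. Claim 4 reduces the problem to complementing a plain binary expression, which is known to be double-exponential (see [7]). We derive this bound from Lemma 4.

Take $\mathcal S=\{0,1\}^n$, and let $R$ relate two segments if they have no 1 in a common position. Let the $f_i$ be the segments with $\lfloor n/2\rfloor$ ones, and let $g_i$ be the bitwise complement of $f_i$. Lemma 4 applies with $m\ge2^n/(n+1)$ and $\lambda=2n$.

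With $b=(0|1)$, the plain expression
$$(b^{2n})^*\,b\,(b|\varepsilon)^{2n-2}\ \mid\ (b^{2n})^*(b|\varepsilon)^{n-1}\,1\,b^{3n-1}\,1\,b^*$$
has size $O(n)$ and defines $\{0,1\}^*\setminus\operatorname{Chain}(R)$. Suppose $\mathcal L_\Box(e')$ is its complement in $\Sigma^*$. By Claim 4, $\operatorname{Chain}(R)$ has a plain expression of size at most $|e'|$. Lemma 4 gives $|e'|=2^{2^{\Omega(n)}}$. □
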